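\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{assump}[theorem]{Assumptions}
\numberwithin{equation}{section}

\DeclareMathOperator{\DIV}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathcal{T}_\eps}
\newcommand{\M}{\mathcal{M}_\eps}
\newcommand{\A}{\mathcal{A}_\eps}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\oo}{\Omega}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\nablaY}{\nabla_{\!y}}
\newcommand{\nablaD}{\nabla^\delta}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\rmL}{\mathrm{L}}
\newcommand{\Hper}{\rmH^1_{\mathrm{per}}(Y_*)}
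\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}
\title{A short proof of the corrector estimates\\ for a weakly coupled thermo-diffusion model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Muntean and Reichelt proved corrector estimates of order $\sqrt\eps$ for a thermo-diffusion system with slow heat conduction in a periodically perforated domain. We give a short, self-contained proof of their theorem. The two-scale limit is cut off near the boundary and averaged in the macroscopic variable against one explicit kernel. This operation turns each cell equation into an exact identity on the perforated domain, with a single small remainder. Two successive energy estimates then give the result. The proof uses no periodicity defect, gradient folding operator, flux corrector or extension theorem.
\end{abstract}

\section{Introduction}

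This note concerns the rate of two-scale convergence for a model of hot colloids moving through a perforated domain $\oo_\eps\subset\oo$ of period $\eps$. The model goes back to \cite{KAM}. In the scaling studied by Muntean and Reichelt \cite{MR}, the concentration $u_\eps$ has diffusivity of order $1$ and the temperature $\theta_\eps$ has conductivity of order $\eps^2$. The limit consists of a concentration $u(x)$, with corrector $U(x,y)$, and a temperature $\Theta(x,y)$ that still depends on the point $y$ of the perforated cell $Y_*$. With $\T$ the periodic unfolding operator, the main result \cite[Thm.~3.6]{MR} reads
\begin{align}
\label{main}
&\Vert \T u_\eps {-} u \Vert_{\rmL^\infty(0,T; \rmL^2(\oo\times Y_*))}
+ \Vert \T(\nabla u_\eps) {-} (\nabla u {+} \nablaY U) \Vert_{\rmL^2(0,T; \rmL^2(\oo\times Y_*))} \nonumber \\
& + \Vert \T \theta_\eps {-} \Theta \Vert_{\rmL^\infty(0,T; \rmL^2(\oo\times Y_*))}
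+ \Vert \T(\eps\nabla \theta_\eps) {-} \nablaY \Theta \Vert_{\rmL^2(0,T; \rmL^2(\oo\times Y_*))}
\leq C\sqrt{\eps} .
\end{align}

The proof in \cite{MR}, the only one known to us, has to pass between two spaces of test functions. In one direction it uses two folding operators, one of them defined by an elliptic problem, and the \emph{folding mismatch} estimate of \cite{Rei}. In the other it uses two versions of Griso's \emph{periodicity defect} estimate \cite{Gri04,Gri06} and the extension theorem of \cite{HB}. Related problems have been treated by unfolding in \cite{FMP,Cha}, and by direct energy estimates under additional smoothness in \cite{Eck,EM,KM}.

We replace these tools by one observation. For fixed $x$, a periodic solution of a cell equation also solves the corresponding equation on $\oo_\eps$, away from $\partial\oo$. We may therefore test it with any function on $\oo_\eps$, multiplied by a bump of width $O(\eps)$ centred at $x$. After integration over $x$, the derivative that falls on the bump can be moved to the slow variable, where it comes with a factor $\eps$. The resulting identity (Lemma~\ref{lem:fold}) applies both to the parabolic cell equation for $\Theta$ and to the elliptic one for $U$.

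The smoothing operator itself is not new. Steklov smoothing of correctors, combined with a boundary cut-off, is the method of Zhikov and Pastukhova \cite{ZP05,ZP16}; see \cite{CDG} for an earlier regularization of the corrector. Smoothing a two-scale function in its slow variable appears in \cite{PT,Sen,NSX}. The work closest to ours in technique is that of Senik \cite{Sen} on elliptic operators in domains without holes, whose operator identities are in the same spirit as Lemmas~\ref{lem:fold} and~\ref{lem:flux}. The local means in Lemma~\ref{lem:mean} are a variant of Cl\'ement's quasi-interpolation \cite{Cle} and of the scale splitting in \cite{CDG}. Our contribution is to apply the smoothing to whole cell equations, including time derivative and surface terms, and to show that this suffices for \eqref{main}. In particular we avoid the flux correctors and extensions that usually accompany smoothing in perforated domains, as in \cite{WXZ}.

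\medskip
Section~\ref{sec:model} sets out the model and its limit. Sections~\ref{sec:fold} and~\ref{sec:aux} contain the lemmas, and \eqref{main} is proved in Section~\ref{sec:proof}. Section~\ref{sec:discuss} compares our hypotheses with those of \cite{MR}.

\section{The thermo-diffusion model}
\label{sec:model}

\subsection{Equations, notation and assumptions}

The microscopic system, which is the case $\alpha=\beta=1$ treated in \cite[Thm.~3.6]{MR}, is
\begin{equation}
\label{eq:strong}
\begin{aligned}
\dot u_\eps &= \DIV(d_\eps\nabla u_\eps)+\eps\tau\,\nabla u_\eps\cdot\nablaD\theta_\eps+R(u_\eps) &&\text{in }\oo_\eps,\\
\dot\theta_\eps &= \DIV(\eps^2\kappa_\eps\nabla\theta_\eps)+\eps\mu\,\nabla\theta_\eps\cdot\nablaD u_\eps &&\text{in }\oo_\eps .
\end{aligned}
\end{equation}
On the pore surface $\Gamma_\eps$ we impose $-d_\eps\nabla u_\eps\cdot\nu=\eps(au_\eps+bv_\eps)$ and $-\eps^2\kappa_\eps\nabla\theta_\eps\cdot\nu=\eps g\theta_\eps$. Both fluxes vanish on the rest of $\partial\oo_\eps$. The initial values are $u^0_\eps$ and $\theta^0_\eps$.

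\begin{assump}[Geometry]
\label{ass:geo}
Let $\oo=\prod_{i=1}^d(0,l_i)$ and $Y=[0,1)^d$. The cell $Y_*\subset(0,1)^d$ is a connected Lipschitz domain, obtained by removing a Lipschitz hole. Its boundary meets opposite faces of $Y$ in matching sets, and neighbouring copies of $Y_*$ are connected through their common face. The parameter $\eps\in(0,1]$ satisfies $l_i/\eps\in\mathbb N$, so that $\partial\oo$ cuts no cell.
\end{assump}

Let $E$ be the interior of $\bigcup_{k\in\zz^d}(k+\overline{Y_*})$ and let $\Gamma=\partial Y_*\cap(0,1)^d$. Then $\oo_\eps=\oo\cap\eps E$ and $\Gamma_\eps=\oo\cap\eps(\zz^d+\Gamma)$. Both isolated holes and the pipe geometry of \cite{MR} are allowed. Functions on $Y_*$ or $\Gamma$ are always continued periodically. The space $\Hper$ consists of the functions in $\rmH^1(Y_*)$ whose traces on opposite faces agree, that is, whose continuation lies in $\rmH^1_{\mathrm{loc}}(E)$.

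\begin{assump}[Data]
\label{ass:data}
We have $d_\eps=\mathbb D(\cdot/\eps)$ and $\kappa_\eps=\mathbb K(\cdot/\eps)$, where $\mathbb D,\mathbb K\in\rmL^\infty(Y_*;\rr^{d\times d}_{\mathrm{sym}})$ are uniformly elliptic. The numbers $\tau,\mu,a,b,g$ are real, and $R:\rr\to\rr$ is globally Lipschitz. The surface data are $v_\eps\in\rmL^2((0,T)\times\Gamma_\eps)$ and, for the limit problem, $\mathbb V\in\rmL^2((0,T)\times\oo\times\Gamma)$.
\end{assump}

We write $\Vert\cdot\Vert$ for the $\rmL^2$ norm on $\oo_\eps$ or on $\oo\times Y_*$, and $\Vert\cdot\Vert_\Gamma$ for the one on $\oo\times\Gamma$. Functions on $\oo$ are also regarded as functions on $\oo\times Y_*$. We abbreviate
\[
\cH:=\rmH^1(\oo;\rmL^2(Y_*)),
\]
and use the same symbols for vector fields. Positive constants $c$ and $C$ never depend on $\eps$.

Fix $\delta>0$ and a mollifier $J_\delta\in\mathrm C_c^\infty(\rr^d)$. For $f\in\rmL^2(\oo)$, extended by zero, put $\nablaD f=(\nabla J_\delta)*f$. Then
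\begin{equation}
\label{eq:delta}
\Vert\nablaD f\Vert_{\mathrm W^{1,\infty}(\rr^d)}\le C\Vert f\Vert_{\rmL^2(\oo)} .
\end{equation}
For $f\in\rmH^1(\oo_\eps)$ one has to fill the holes first, and \cite{MR} does not specify how. We set $\nablaD f:=\nablaD\bar f$ and allow either of the following conventions.
\begin{itemize}
\item[(E)] $\bar f$ is an extension of $f$ with $\Vert\bar f\Vert_{\rmH^1(\oo)}\le C\Vert f\Vert_{\rmH^1(\oo_\eps)}$.
\item[(Z)] $\bar f=f/|Y_*|$ in $\oo_\eps$ and $\bar f=0$ in the holes.
\end{itemize}
Plain extension by zero is the case (Z) with $\tau$ and $\mu$ multiplied by $|Y_*|$.

\subsection{Weak solutions and \emph{a priori} bounds}

Put $w_\eps:=\mu\nablaD u_\eps$. A weak solution is a pair $u_\eps,\theta_\eps\in\rmH^1(0,T;\rmL^2(\oo_\eps))\cap\rmL^\infty(0,T;\rmH^1(\oo_\eps))$ which takes the initial values and satisfies, for a.e.\ $t$ and all $\varphi,\psi\in\rmH^1(\oo_\eps)$,
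\begin{align}
\label{eq:ueps}
\int_{\oo_\eps}\big(\dot u_\eps-R(u_\eps)\big)\varphi+d_\eps\nabla u_\eps\cdot\nabla\varphi
+\eps\int_{\Gamma_\eps}(au_\eps+bv_\eps)\varphi
&=\eps\tau\int_{\oo_\eps}(\nabla u_\eps\cdot\nablaD\theta_\eps)\varphi,\\
\label{eq:theps}
\int_{\oo_\eps}\big(\dot\theta_\eps-w_\eps\cdot\eps\nabla\theta_\eps\big)\psi+\kappa_\eps\,\eps\nabla\theta_\eps\cdot\eps\nabla\psi
+\eps g\int_{\Gamma_\eps}\theta_\eps\psi&=0 .
\end{align}
The theorem of \cite{MR} concerns solutions with given \emph{a priori} bounds, on which its constant depends. Of the bounds listed in \cite[Thm.~2.4]{MR} we need only
\begin{equation}
\label{eq:bound}
\Vert\dot u_\eps\Vert_{\rmL^2((0,T)\times\oo_\eps)}
+\operatorname*{ess\,sup}_{0<t<T}\big(\Vert u_\eps\Vert_{\rmH^1(\oo_\eps)}+\Vert\theta_\eps\Vert+\eps\Vert\nabla\theta_\eps\Vert\big)\le K ,
\end{equation}
with $K$ independent of $\eps$.

\subsection{The limit system}

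Let $\chi_j\in\Hper$ be the solution with mean zero of $\int_{Y_*}\mathbb D(e_j+\nablaY\chi_j)\cdot\nablaY\Psi=0$ for all $\Psi\in\Hper$. Given $u$, define the corrector, the flux and the drift by
\[
U:=\sum_{j=1}^d\chi_j(y)\,\partial_ju,\qquad \sigma:=\mathbb D(\nabla u+\nablaY U),\qquad w:=\mu\nablaD u .
\]
A weak solution $(u,\Theta)$ of the limit system takes initial values $(u^0,\Theta^0)$ and satisfies
\begin{align}
\label{eq:u}
\int_{\oo\times Y_*}\big(\dot u-R(u)\big)\phi+\sigma\cdot\nabla\phi+\int_{\oo\times\Gamma}(au+b\mathbb V)\phi&=0
&&\text{for a.e.\ }t,\\
\label{eq:Theta}
\int_{Y_*}\big(\dot\Theta-w\cdot\nablaY\Theta\big)\Psi+\mathbb K\nablaY\Theta\cdot\nablaY\Psi+g\int_\Gamma\Theta\Psi&=0
&&\text{for a.e.\ }(t,x),
\end{align}
for all $\phi\in\rmH^1(\oo)$ and $\Psi\in\Hper$. Of the regularity listed in \cite[Thm.~2.6]{MR} we need only
\begin{equation}
\label{eq:reg}
\begin{aligned}
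u&\in\rmH^1(0,T;\rmL^2(\oo))\cap\rmL^\infty(0,T;\rmH^1(\oo)),\\
\Theta&\in\rmH^1(0,T;\rmL^2(\oo\times Y_*))\cap\rmL^\infty(0,T;\cH)\cap\rmL^2(0,T;\rmH^1(\oo;\Hper)).
\end{aligned}
\end{equation}

Equation \eqref{eq:u} is the weak form of the Neumann problem for
\[
\dot u=\DIV(d_{\mathrm{eff}}\nabla u)+R(u)-\frac1{|Y_*|}\int_\Gamma(au+b\mathbb V),
\qquad d_{\mathrm{eff}}\,e_j:=\frac1{|Y_*|}\int_{Y_*}\mathbb D(e_j+\nablaY\chi_j).
\]
The matrix $d_{\mathrm{eff}}$ is symmetric, and it is positive definite because $E$ is connected. As in \cite{MR}, we use the following classical result \cite[Thm.~3.2.1.3]{Grisvard}: on a bounded convex domain, the weak solution of $-\Delta p+p=f\in\rmL^2$ with zero Neumann data lies in $\rmH^2$, and hence $\Vert p\Vert_{\rmH^2}\le C\Vert f\Vert_{\rmL^2}$. After the substitution $x\mapsto d_{\mathrm{eff}}^{-1/2}x$, which preserves convexity, it gives
\begin{equation}
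\label{eq:H2}
u\in\rmL^2(0,T;\rmH^2(\oo)),\qquad
\Vert U\Vert_\cH+\Vert\nablaY U\Vert_\cH+\Vert\sigma\Vert_\cH\le C\Vert u\Vert_{\rmH^2(\oo)} .
\end{equation}

\begin{rem}
In \cite{MR} the surface terms have one sign in the boundary conditions and the other in the weak formulations. We allow $a,b,g$ of either sign, which covers both. The formula for $d_{\mathrm{eff}}$ is printed there without the factor $1/|Y_*|$, but the proof uses the two-scale form \eqref{eq:u}, as we do.
\end{rem}

\section{Corrector estimates}

\subsection{Unfolding and smoothed folding}
\label{sec:fold}

For $f$ on $\oo_\eps$ or on $\Gamma_\eps$, the unfolding \cite{CDG,CDZ} is $(\T f)(x,y)=f(\eps[x/\eps]+\eps y)$, where $y\in Y_*$ or $y\in\Gamma$ and $[\,\cdot\,]$ is the componentwise integer part. It is multiplicative, and a change of variables in each cell gives
\begin{equation}
\label{eq:T}
\int_{\oo_\eps}f=\int_{\oo\times Y_*}\T f,\qquad
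\eps\int_{\Gamma_\eps}f=\int_{\oo\times\Gamma}\T f,\qquad
\nablaY\T f=\eps\T\nabla f .
\end{equation}
In particular $\Vert\T f\Vert=\Vert f\Vert$. Poincar\'e's inequality on the cubes $\eps(k+Y)$ and the trace inequality on $Y_*$ give
\begin{align}
\label{eq:Tf}
\Vert\T f-f\Vert&\le C\eps\Vert\nabla f\Vert_{\rmL^2(\oo)}&&\text{for }f\in\rmH^1(\oo),\\
\label{eq:trace}
\Vert\Psi\Vert_\Gamma&\le\eta\Vert\nablaY\Psi\Vert+C_\eta\Vert\Psi\Vert&&\text{for }\Psi\in\rmL^2(\oo;\rmH^1(Y_*)),\ \eta>0 .
\end{align}

To go in the opposite direction we use a tent function and a cut-off:
\[
\rho(z):=\prod_{i=1}^d\frac{(2-|z_i|)_+}{4},\quad
\rho_x(\xi):=\eps^{-d}\rho\Big(\frac{\xi-x}{\eps}\Big),\quad
\zeta(x):=\min\Big\{1,\Big(\frac{\dist(x,\rr^d\setminus\oo)}{\eps}-3\Big)_+\Big\}.
\]
We have $0\le\rho\le1$, $\rho\ge4^{-d}$ on $[-1,1]^d$, and $\sum_{k\in\zz^d}\rho(\cdot+k)=1$. The last identity implies $\int\rho=1$ and
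\begin{equation}
\label{eq:window}
\int_{\eps E}\rho_x(\xi)\,G(\xi/\eps)\dd\xi=\int_{Y_*}G\dd y\qquad\text{for }G\in\rmL^1(Y_*),\ x\in\rr^d .
\end{equation}
If $x\in\supp\zeta$, then $\rho_x$ has compact support in $\oo$, and $\eps E$ may be replaced by $\oo_\eps$.

The cut-off differs from $1$ only in a boundary layer of width $4\eps$, and $|\nabla\zeta|\le1/\eps$. By the embedding $\rmH^1(0,l_i)\subset\rmL^\infty(0,l_i)$ in the normal direction, the $\rmL^2$ norm of $F\in\cH$ over this layer is at most $C\sqrt\eps\Vert F\Vert_\cH$. Hence
\begin{equation}
\label{eq:cut}
\Vert\zeta F-F\Vert+\eps\Vert\nabla_x(\zeta F)\Vert\le C\sqrt\eps\,\Vert F\Vert_\cH .
\end{equation}

For $F\in\rmL^2(\oo\times Y_*)$ and $\xi\in\oo_\eps$ we define the \emph{smoothed folding} by
\begin{equation}
\label{eq:A}
(\M F)(\xi):=\int_\oo\rho_x(\xi)\,F(x,\xi/\eps)\dd x,\qquad \A F:=\M(\zeta F).
\end{equation}
The same formulas take functions on $\oo\times\Gamma$ to functions on $\Gamma_\eps$.

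\begin{lemma}
\label{lem:A}
We have $\Vert\M F\Vert\le\Vert F\Vert$ and, for $F\in\cH$,
\begin{equation}
\label{eq:A1}
\Vert\T\A F-F\Vert\le C\sqrt\eps\,\Vert F\Vert_\cH .
\end{equation}
If $F\in\rmH^1(\oo;\Hper)$, then $\A F\in\rmH^1(\oo_\eps)$, its trace on $\Gamma_\eps$ is given by \eqref{eq:A}, and
\begin{equation}
\label{eq:A2}
\Vert\eps\nabla\A F-\A\nablaY F\Vert+\Vert\T(\eps\nabla\A F)-\nablaY F\Vert\le C\sqrt\eps\,\big(\Vert F\Vert_\cH+\Vert\nablaY F\Vert_\cH\big).
\end{equation}
\end{lemma}

\begin{proof}
The first bound follows from $|\M F|^2\le\M(|F|^2)$ and \eqref{eq:window}.

Let $G=\zeta F$, extended by zero to an element of $\rmH^1(\rr^d;\rmL^2(Y_*))$. Each coordinate of $\eps[x/\eps]+\eps y$ is within $\eps$ of the corresponding coordinate of $x$. Since $\int\rho=1$ and $0\le\rho\le1$,
\[
|(\T\M G)(x,y)-G(x,y)|\le\int_{[-3,3]^d}|G(x+\eps h,y)-G(x,y)|\dd h .
\]
The right-hand side has norm at most $C\eps\Vert\nabla_xG\Vert$, so \eqref{eq:cut} gives \eqref{eq:A1}.

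If $F\in\rmH^1(\oo;\Hper)$, then \eqref{eq:A} is an integral of functions in $\rmH^1(\oo_\eps)$, and it commutes with gradient and trace. Using $\nabla_\xi\rho_x=-\nabla_x\rho_x$ and integrating by parts in $x$, we get
\[
\eps\nabla\A F=\A\nablaY F+\eps\M\nabla_x(\zeta F).
\]
Now \eqref{eq:A2} follows from \eqref{eq:cut} and from \eqref{eq:A1} applied to $\nablaY F$.
\end{proof}

The next identity is the core of the proof.

\begin{lemma}[Folding a cell equation]
\label{lem:fold}
Let $F\in\cH$ be a vector field, $f\in\rmL^2(\oo\times Y_*)$ and $h\in\rmL^2(\oo\times\Gamma)$. Suppose that, for a.e.\ $x\in\oo$,
\begin{equation}
\label{eq:cell}
\int_{Y_*}F\cdot\nablaY\Psi+f\Psi+\int_\Gamma h\Psi=0\qquad\text{for all }\Psi\in\Hper .
\end{equation}
Then, for all $\psi\in\rmH^1(\oo_\eps)$,
\begin{equation}
\label{eq:folded}
\int_{\oo_\eps}\A F\cdot\eps\nabla\psi+(\A f)\psi+\eps\int_{\Gamma_\eps}(\A h)\psi
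=-\eps\int_{\oo_\eps}\big(\M\DIV_x(\zeta F)\big)\psi .
\end{equation}
\end{lemma}

\begin{proof}
Let $x\in\supp\zeta$. Then $\rho_x\psi$ vanishes near $\partial\oo$, so its extension by zero lies in $\rmH^1(\eps E)$. Its periodization $\Psi(y)=\eps^d\sum_{k\in\zz^d}(\rho_x\psi)(\eps k+\eps y)$ therefore belongs to $\Hper$. With this test function, \eqref{eq:cell} reads
\[
\int_{\oo_\eps}F(x,\tfrac\xi\eps)\cdot\eps\nabla_\xi(\rho_x\psi)+f(x,\tfrac\xi\eps)\,\rho_x\psi\dd\xi
+\eps\int_{\Gamma_\eps}h(x,\tfrac\xi\eps)\,\rho_x\psi\dd S(\xi)=0 .
\]
Multiply by $\zeta(x)$ and integrate over $x$. The terms in which $\rho_x$ is not differentiated form the left-hand side of \eqref{eq:folded}. In the remaining term, write $\nabla_\xi\rho_x=-\nabla_x\rho_x$ and integrate by parts in $x$. It becomes $\eps\int_{\oo_\eps}(\M\DIV_x(\zeta F))\psi$.
\end{proof}

\subsection{Auxiliary estimates}
\label{sec:aux}

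Equation \eqref{eq:u} needs test functions defined on all of $\oo$. For $\varphi\in\rmH^1(\oo_\eps)$ we take the local mean
\[
\wt\varphi(x):=\int_{\oo_\eps}\rho_x\varphi\dd\xi\Big/\int_{\oo_\eps}\rho_x\dd\xi,\qquad x\in\oo .
\]

\begin{lemma}
\label{lem:mean}
We have $\wt\varphi\in\rmH^1(\oo)$ and
\[
\eps^2\Vert\nabla\wt\varphi\Vert_{\rmL^2(\oo)}^2+\Vert\T\varphi-\wt\varphi\Vert^2
+\int_\oo\int_{\oo_\eps}\rho_x(\xi)\,|\varphi(\xi)-\wt\varphi(x)|^2\dd\xi\dd x\le C\eps^2\Vert\nabla\varphi\Vert^2 .
\]
\end{lemma}

\begin{proof}
The denominator is at least $4^{-d}|Y_*|$, so $\wt\varphi$ is Lipschitz. Fix a cube $Q=\eps(k+Y)$ of $\oo$, let $B=\oo_\eps\cap\eps(k+(-2,3)^d)$, and let $\lambda$ be the mean of $\varphi$ over $B$. For $x\in Q$, the kernel $\rho_x$ vanishes on $\oo_\eps\setminus B$, and $\rho_x+\eps|\nabla_x\rho_x|\le C\eps^{-d}$. Since the local mean reproduces constants,
\[
|\wt\varphi-\lambda|+\eps|\nabla\wt\varphi|\le C\eps^{-d/2}\Vert\varphi-\lambda\Vert_{\rmL^2(B)}\qquad\text{on }Q .
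\]
Thus the contribution of $x\in Q$ to each of the three terms is at most $C\Vert\varphi-\lambda\Vert^2_{\rmL^2(B)}$. Up to translation, $B/\eps$ is one of finitely many connected blocks of Lipschitz cells. Poincar\'e's inequality therefore gives $\Vert\varphi-\lambda\Vert_{\rmL^2(B)}\le C\eps\Vert\nabla\varphi\Vert_{\rmL^2(B)}$. Sum over $Q$, noting that each cell lies in at most $5^d$ blocks.
\end{proof}

\begin{lemma}
\label{lem:flux}
Let the vector field $F\in\cH$ satisfy \eqref{eq:cell} with $f=0$ and $h=0$. Then, for all $\varphi\in\rmH^1(\oo_\eps)$,
\[
\Big|\int_{\oo\times Y_*}F\cdot(\T\nabla\varphi-\nabla\wt\varphi)\Big|\le C\sqrt\eps\,\Vert F\Vert_\cH\Vert\nabla\varphi\Vert .
\]
\end{lemma}

\begin{proof}
Let $G=\DIV_x(\zeta F)$, so that $\Vert G\Vert\le C\eps^{-1/2}\Vert F\Vert_\cH$ by \eqref{eq:cut}. Lemma~\ref{lem:fold} gives the first identity below. Integration by parts and \eqref{eq:window} give the second.
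\begin{align*}
\int_{\oo\times Y_*}\T\A F\cdot\T\nabla\varphi&=-\int_\oo\int_{\oo_\eps}\rho_x(\xi)\,G(x,\tfrac\xi\eps)\,\varphi(\xi)\dd\xi\dd x,\\
\int_{\oo\times Y_*}\zeta F\cdot\nabla\wt\varphi&=-\int_\oo\int_{\oo_\eps}\rho_x(\xi)\,G(x,\tfrac\xi\eps)\,\wt\varphi(x)\dd\xi\dd x .
\end{align*}
By Cauchy--Schwarz, \eqref{eq:window} and Lemma~\ref{lem:mean}, the right-hand sides differ by at most $C\eps\Vert G\Vert\Vert\nabla\varphi\Vert$. On the left, replacing $\T\A F$ and $\zeta F$ by $F$ costs at most $C\sqrt\eps\Vert F\Vert_\cH\Vert\nabla\varphi\Vert$, by \eqref{eq:A1}, \eqref{eq:cut} and Lemma~\ref{lem:mean}.
\end{proof}

The last lemma controls the coupling terms.

\begin{lemma}
\label{lem:delta}
For $f\in\rmH^1(\oo_\eps)$ and $f_0\in\rmL^2(\oo)$,
\[
\Vert\nablaD f-\nablaD f_0\Vert_{\rmL^\infty(\oo)}\le C\big(\Vert\T f-f_0\Vert+\eps\Vert f\Vert_{\rmH^1(\oo_\eps)}\big).
\]
\end{lemma}

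\begin{proof}
Let $f^\sharp(x)$ be the mean of $\T f(x,\cdot)$ over $Y_*$. Then $\Vert f^\sharp-f_0\Vert_{\rmL^2(\oo)}\le C\Vert\T f-f_0\Vert$. By \eqref{eq:delta}, it remains to show that $|\nablaD(\bar f-f^\sharp)|\le C\eps\Vert f\Vert_{\rmH^1(\oo_\eps)}$. In case (E) this follows from \eqref{eq:delta} and from \eqref{eq:Tf} applied to $\bar f$. In case (Z) it holds because $\bar f-f^\sharp$ has integral zero over each cube $\eps(k+Y)$, while $\nabla J_\delta$ oscillates by at most $C\eps$ on any cube of that size.
\end{proof}

\subsection{The main theorem and its proof}
\label{sec:proof}

\begin{theorem}
\label{thm:main}
Let Assumptions~\ref{ass:geo} and~\ref{ass:data} hold. Let $(u_\eps,\theta_\eps)$ and $(u,\Theta)$ be weak solutions of \eqref{eq:ueps}--\eqref{eq:theps} and \eqref{eq:u}--\eqref{eq:Theta} satisfying \eqref{eq:bound} and \eqref{eq:reg}. If
\begin{equation}
\label{eq:init}
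\Vert\T u_\eps^0-u^0\Vert+\Vert\T\theta_\eps^0-\Theta^0\Vert+\Vert\T v_\eps-\mathbb V\Vert_{\rmL^2((0,T)\times\oo\times\Gamma)}\le C_0\sqrt\eps ,
\end{equation}
then \eqref{main} holds. The constant depends only on the geometry, the $\eps$-independent data, $T$, $C_0$, $K$ and the norms in \eqref{eq:reg}.
\end{theorem}

For the surface data of \cite{MR}, the third term in \eqref{eq:init} is even $O(\eps)$; see Section~\ref{sec:discuss}. So Theorem~\ref{thm:main} contains \cite[Thm.~3.6]{MR}.

\begin{proof}
We work at a.e.\ fixed time and collect the norms that are only square integrable in time into
\[
m:=1+\Vert\dot u_\eps\Vert+\Vert\dot u\Vert+\Vert u\Vert_{\rmH^2(\oo)}+\Vert\nablaY\Theta\Vert_\cH+\Vert\mathbb V\Vert_\Gamma+\eps^{-1/2}\Vert\T v_\eps-\mathbb V\Vert_\Gamma .
\]
By the hypotheses and \eqref{eq:H2}, $\int_0^Tm^2\dd t\le C$.

\medskip\noindent\textbf{Part A: Concentration.}
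Put $z=\T u_\eps-u$ and $Z=\T\nabla u_\eps-(\nabla u+\nablaY U)$.

\emph{Step 1: The error equation.}
Let $\varphi\in\rmH^1(\oo_\eps)$. Unfold \eqref{eq:ueps} and subtract \eqref{eq:u} with $\phi=\wt\varphi$. This gives
\begin{align*}
\int_{\oo\times Y_*}\dot z\,\T\varphi+\mathbb DZ\cdot\T\nabla\varphi
&=\int_{\oo\times Y_*}\sigma\cdot(\nabla\wt\varphi-\T\nabla\varphi)\\
&\quad+\int_{\oo\times Y_*}\big(\dot u-R(u)\big)(\wt\varphi-\T\varphi)+\int_{\oo\times\Gamma}(au+b\mathbb V)(\wt\varphi-\T\varphi)\\
&\quad+\int_{\oo\times Y_*}\big(R(\T u_\eps)-R(u)\big)\T\varphi-\int_{\oo\times\Gamma}\big(az+b(\T v_\eps-\mathbb V)\big)\T\varphi\\
&\quad+\eps\tau\int_{\oo_\eps}(\nabla u_\eps\cdot\nablaD\theta_\eps)\varphi .
\end{align*}
We estimate the four lines on the right in turn.
\begin{itemize}
\item By the definition of $\chi_j$, Lemma~\ref{lem:flux} applies to $\sigma$. The first line is at most $C\sqrt\eps\,m\Vert\nabla\varphi\Vert$.
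\item The second is at most $C\eps m\Vert\nabla\varphi\Vert$, by Lemma~\ref{lem:mean}, \eqref{eq:trace} and $\nablaY(\T\varphi-\wt\varphi)=\eps\T\nabla\varphi$.
\item Since $\nablaY z=\eps\T\nabla u_\eps$, \eqref{eq:trace} and \eqref{eq:bound} give $\Vert z\Vert_\Gamma\le C(\Vert z\Vert+\eps)$. So the third line is at most $C(\Vert z\Vert+\sqrt\eps\,m)\Vert\varphi\Vert_{\rmH^1(\oo_\eps)}$.
\item By Lemma~\ref{lem:delta} with $f_0=0$ and \eqref{eq:bound}, $|\nablaD\theta_\eps|\le C$. So the fourth is at most $C\eps\Vert\varphi\Vert$.
\end{itemize}
Altogether,
\begin{equation}
\label{eq:erru}
\int_{\oo\times Y_*}\dot z\,\T\varphi+\mathbb DZ\cdot\T\nabla\varphi\le C\big(\Vert z\Vert+\sqrt\eps\,m\big)\Vert\varphi\Vert_{\rmH^1(\oo_\eps)} .
\end{equation}

\emph{Step 2: The energy estimate.}
Take $\varphi=u_\eps-u-\eps\A U$. By \eqref{eq:Tf} applied to $u$ and $\nabla u$, Lemma~\ref{lem:A} and \eqref{eq:H2},
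\[
\Vert\T\varphi-z\Vert\le C\eps m,\qquad\Vert\T\nabla\varphi-Z\Vert\le C\sqrt\eps\,m .
\]
Since $\Vert\dot z\Vert\le m$ and $\mathbb D$ is elliptic, \eqref{eq:erru} yields
\[
\frac12\frac{\mathrm d}{\mathrm dt}\Vert z\Vert^2+c\Vert Z\Vert^2\le C\big(\Vert z\Vert+\sqrt\eps\,m\big)\big(\Vert z\Vert+\Vert Z\Vert+\sqrt\eps\,m\big).
\]
Young's inequality, Gr\"onwall's lemma and \eqref{eq:init} give
\begin{equation}
\label{eq:resu}
\sup_{0\le t\le T}\Vert z\Vert^2+\int_0^T\Vert Z\Vert^2\dd t\le C\eps .
\end{equation}
This bounds the first two terms of \eqref{main}.

\medskip\noindent\textbf{Part B: Temperature.}
Put $\wh\theta=\A\Theta$ and $e=\theta_\eps-\wh\theta$. By \eqref{eq:delta}, $w$ is bounded in $\mathrm W^{1,\infty}$, uniformly in time. Lemma~\ref{lem:delta} and \eqref{eq:resu} then show that $w_\eps$ is bounded and
\begin{equation}
\label{eq:drift}
\Vert\T w_\eps-w\Vert_{\rmL^\infty(\oo\times Y_*)}\le\Vert w_\eps-w\Vert_{\rmL^\infty(\oo)}+C\eps\le C\sqrt\eps .
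\end{equation}

\emph{Step 1: The error equation.}
Equation \eqref{eq:Theta} is \eqref{eq:cell} with $F=\mathbb K\nablaY\Theta$, $f=\dot\Theta-w\cdot\nablaY\Theta$ and $h=g\Theta$. Note that $\A\dot\Theta=\partial_t\wh\theta$ and $\A F=\kappa_\eps\A\nablaY\Theta$. Subtracting \eqref{eq:folded} from \eqref{eq:theps}, we obtain
\begin{equation}
\label{eq:errth}
\int_{\oo_\eps}\big(\dot e-w_\eps\cdot\eps\nabla e\big)\psi+\kappa_\eps\,\eps\nabla e\cdot\eps\nabla\psi+\eps g\int_{\Gamma_\eps}e\psi
=\int_{\oo_\eps}r_0\psi+r_1\cdot\eps\nabla\psi
\end{equation}
for all $\psi\in\rmH^1(\oo_\eps)$, where
\[
r_0=w_\eps\cdot\eps\nabla\wh\theta-\A(w\cdot\nablaY\Theta)+\eps\M\DIV_x(\zeta\,\mathbb K\nablaY\Theta),\qquad
r_1=\kappa_\eps\big(\A\nablaY\Theta-\eps\nabla\wh\theta\big).
\]
By \eqref{eq:drift} and Lemma~\ref{lem:A}, the unfoldings of $w_\eps\cdot\eps\nabla\wh\theta$ and of $\A(w\cdot\nablaY\Theta)$ are both within $C\sqrt\eps\,m$ of $w\cdot\nablaY\Theta$ in $\rmL^2(\oo\times Y_*)$. The last term of $r_0$ is bounded by \eqref{eq:cut}, and $r_1$ by \eqref{eq:A2}. Hence $\Vert r_0\Vert+\Vert r_1\Vert\le C\sqrt\eps\,m$.

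\emph{Step 2: The energy estimate.}
Take $\psi=e$ in \eqref{eq:errth}. The surface term equals $g\Vert\T e\Vert_\Gamma^2$ and is absorbed by \eqref{eq:trace} with $\eta$ small. By Young's inequality,
\[
\frac{\mathrm d}{\mathrm dt}\Vert e\Vert^2+c\Vert\eps\nabla e\Vert^2\le C\Vert e\Vert^2+C\eps m^2 .
\]
By \eqref{eq:A1} and \eqref{eq:reg}, $\Vert\T\wh\theta-\Theta\Vert\le C\sqrt\eps$ for a.e.\ $t$, and by continuity for all $t$. With \eqref{eq:init} this gives $\Vert e(0)\Vert\le C\sqrt\eps$, so Gr\"onwall's lemma yields
\[
\sup_{0\le t\le T}\Vert e\Vert^2+\int_0^T\Vert\eps\nabla e\Vert^2\dd t\le C\eps .
\]
Finally, $\Vert\T(\eps\nabla\wh\theta)-\nablaY\Theta\Vert\le C\sqrt\eps\,m$ by \eqref{eq:A2}. The triangle inequality now bounds the last two terms of \eqref{main}.
\end{proof}

\section{Discussion}
\label{sec:discuss}

\textbf{Which hypotheses have been saved?}
The time derivative and the surface term in the $\Theta$-equation commute with $\A$, so they produce no error terms. For this reason we need neither the uniform bound on $\dot\theta_\eps$ nor the $x$-regularity of $\dot\Theta$, both of which enter the proof in \cite{MR}. We also do not use positivity, pointwise bounds on the solutions, or the restriction $\delta>2\eps\operatorname{diam}(Y)$.

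\medskip
\textbf{On the regularity of $\Theta$ in $x$.}
Equation \eqref{eq:Theta} contains $x$ only as a parameter and does not smooth in it. Finiteness of the norms in \cite[Thm.~2.6]{MR}, on which the constant in \cite[Thm.~3.6]{MR} depends, forces $\Theta^0\in\cH$. This condition is thus implicit in that theorem, although it is not listed among the assumptions on the data. It also suffices for all the $x$-regularity in \eqref{eq:reg}. Indeed, a difference quotient of $\Theta$ in $x$ solves \eqref{eq:Theta} with a shifted drift and a source bounded by $C|\nablaY\Theta|$. The energy estimate bounds it in $\rmL^\infty(0,T;\rmL^2(\oo\times Y_*))\cap\rmL^2((0,T)\times\oo;\rmH^1(Y_*))$.

\medskip
\textbf{On the surface data.}
In \cite{MR} one has $v_\eps(t,x)=\mathbb V(t,x,x/\eps)$ with $\mathbb V$ Lipschitz in $x$. The Lipschitz bound is applied there pointwise in $y$, and some pointwise information is needed for $v_\eps$ to be defined at all. If $|\mathbb V(t,x,y)-\mathbb V(t,x',y)|\le\ell(t,y)|x-x'|$ with $\ell\in\rmL^2((0,T)\times\Gamma)$, then $|\T v_\eps-\mathbb V|\le\sqrt d\,\eps\,\ell$. So the third term in \eqref{eq:init} is $O(\eps)$. If one knows only that $\mathbb V\in\rmL^2(0,T;\rmH^1(\oo;\rmL^2(\Gamma)))$, one can define $v_\eps$ by averaging in $x$ over each cell, as suggested in \cite[Sec.~4]{MR}. Poincar\'e's inequality then gives the same bound.

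\end{document}
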